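\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Twin classes near the Tur\'an threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically how far below the Tur\'an number a maximal $K_{r+1}$-free graph of order~$n$ must lie if it has at least $m$ twin classes, for every $r\geq 2$ and all $m$ between a large constant and~$n$. For $r\geq 4$ the answer is $\min_{2\leq q\leq r-1}(qn/r+m\log_q m)+O(m)$. As a corollary, we find the least proportion of vertices with twins in such a graph with at least $\mathrm{ex}(n,K_{r+1})-cn\log_2 n$ edges, for all $r$ and~$c$. This answers a question of Tyomkyn and Uzzell. For twin-free graphs we prove a bound whose linear term is best possible.
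\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Write $t_{n,r}$ for the number of edges of the $r$-partite Tur\'an graph of order~$n$. By Tur\'an's theorem, the \emph{deficit}
\[
D(G):=t_{n,r}-e(G)
\]
of a $K_{r+1}$-free graph~$G$ on $n$ vertices is non-negative. We call $G$ \emph{$(r+1)$-saturated} if it is maximal $K_{r+1}$-free. Two vertices are \emph{twins} if they have the same neighbourhood. This relation splits $V(G)$ into \emph{twin classes}, and we call a vertex \emph{solitary} if it has no twin other than itself.

Saturated graphs of small deficit have many twins. By a theorem of Brouwer~\cite{Brou}, they are complete $r$-partite until the deficit reaches about~$n/r$. Tyomkyn and Uzzell~\cite{TU} studied what happens next. They showed that the number of twin classes is bounded if $r=2$ and $D(G)=O(n)$, or if $r\geq3$ and $D(G)\leq(2-\varepsilon)n/r$. Their main theorem states that, for some $c=c(r)>0$, every large $(r+1)$-saturated graph with $D(G)\leq cn\log_2n$ has a pair of twins. They asked for the supremum~$c_r$ of such constants, for which they gave the bounds $1/10\leq c_2\leq1$ and $1/(2r(r-2))\leq c_r\leq1$ when $r\geq3$. More generally, they asked how many vertices must have twins when $D(G)\leq cn\log_2n$ and $c\leq c_r$.

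Another of their questions, on large complete $r$-partite subgraphs, was answered by Popielarz, Sahasrabudhe and Snyder~\cite{PSS}, whose theorem we shall use. Twin-free saturated graphs with as \emph{few} edges as possible were studied by Calbet~\cite{Cal}.

Our aim is to describe the whole passage from boundedly many twin classes to~$n$ of them. Let $D_r(n,m)$ be the least deficit of an $(r+1)$-saturated graph with $n$ vertices and at least $m$ twin classes. Throughout, implied constants depend only on~$r$, and $m_0=m_0(r)$ is a sufficiently large constant.

\begin{theorem}\label{thm:four}
Let $r\geq4$. For all $m_0\leq m\leq n$,
\[
D_r(n,m)=\min_{q\in\{2,\dots,r-1\}}\Bigl(\frac{qn}{r}+m\log_qm\Bigr)+O(m).
\]
\end{theorem}

The optimal $q$ changes $r-3$ times, each time with $m$ of order $n/\log n$. For $r=3$ the changes occur when $m$ is linear in~$n$. Put
\[
\ell:=\log_23\approx1.585\qquad\text{and}\qquad\rho:=\frac{2}{1+\ell}\approx0.774,
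\]
and let $\varphi$ be the piecewise linear function on $[0,3]$ whose graph joins the points
\[
(0,0),\quad(3-\ell,3-\ell),\quad(1+\rho,2\rho),\quad(2,2\rho),\quad(2+\rho,3\rho),\quad(3,3\rho).
\]

\begin{theorem}\label{thm:three}
For all $m_0\leq m\leq n$,
\[
D_3(n,m)=\frac{2n}{3}+\frac n3\,\varphi\Bigl(\frac{3m}{n}\Bigr)\log_2m+O(m).
\]
\end{theorem}

For triangle-free graphs the deficit doubles as $m/n$ passes~$1/2$. The next theorem also describes the window in which this happens.

\begin{theorem}\label{thm:two}
For all $m_0\leq m\leq n$, with $s:=\max\{0,m-n/2\}$,
\[
D_2(n,m)=\frac n2\log_2m+\min\Bigl\{s^2,\frac n2\log_2(s+1)\Bigr\}+O(n).
\]
\end{theorem}

In each theorem the error is of smaller order than the main term whenever $m\to\infty$. Our constructions have at least $m$ solitary vertices, so all three theorems remain true if we count solitary vertices instead of twin classes. This allows us to answer the question of Tyomkyn and Uzzell.

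\begin{corollary}\label{cor:profile}
Let $r\geq2$ and $c>0$. The least number of non-solitary vertices in an $(r+1)$-saturated graph with $n$ vertices and at least $t_{n,r}-cn\log_2n$ edges is $(p_r(c)+o(1))n$, where $p_r(c)=\max\{0,1-c\log_2(r-1)\}$ for $r\geq4$, and
\[
p_2(c)=\begin{cases}1,&c<1/2,\\ 1/2,&1/2\leq c<1,\\ 0,&c\geq1,\end{cases}
\qquad
p_3(c)=\begin{cases}
1-c,&c<1-\ell/3,\\[2pt]
\frac{\ell(2-3c)}{3(\ell-1)},&1-\ell/3\leq c<2\rho/3,\\[2pt]
\frac{1+2\rho}{3}-c,&2\rho/3\leq c<\rho,\\
0,&c\geq\rho.
\end{cases}
\]
\end{corollary}

Thus twins disappear continuously when $r\geq4$, whereas $p_2$ and $p_3$ have two jumps each.

For $r\geq3$, the lower end of the range shows that deficit $2n/r+O(1)$ forces boundedly many twin classes, while deficit $2n/r+\omega(1)$ does not. The upper end gives $c_r=1/\log_2\beta_r$, where $\beta_2=2$, $\beta_3=\sqrt6$ and $\beta_r=r-1$ for $r\geq4$. At this end we can also find the best constant in the linear term.

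\begin{theorem}\label{thm:linear}
Let $\gamma_2=\gamma_3=0$ and $\gamma_r=r-2$ for $r\geq4$. Every twin-free $(r+1)$-saturated graph~$G$ of order~$n$ satisfies
\[
e(G)\leq t_{n,r}-n\log_{\beta_r}(n/r)-\gamma_rn+o(n).
\]
For every $r\geq2$ this bound is attained, up to $o(n)$, for an infinite sequence of values of~$n$.
\end{theorem}

In Section~\ref{se:transversals} we express non-neighbourhoods as minimal transversals of certain hypergraphs and bound a weighted count of these transversals. The lower bounds in Theorems \ref{thm:four}--\ref{thm:two} are proved in Section~\ref{se:lower}. Section~\ref{se:constructions} contains the matching constructions and the proof of Corollary~\ref{cor:profile}. We prove Theorem~\ref{thm:linear} in Section~\ref{se:linear}.

\section{Non-neighbourhoods as minimal transversals}\label{se:transversals}

We write $[r]=\{1,\dots,r\}$, $\Gamma(v)$ for the neighbourhood of~$v$, and $\deg_X(v)=|\Gamma(v)\cap X|$.

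\subsection{A weighted count}

A \emph{transversal} of a hypergraph~$\cH$ is a set meeting every edge, and $\tau(\cH)$ is the least size of a transversal. For an integer $q\geq2$, put
\[
Z_q(\cH):=\sum_Tq^{-|T|},
\]
where $T$ runs over the inclusion-minimal transversals. The sum is $1$ if $\cH$ has no edges, and $0$ if the empty set is an edge. For sets $A\subset X$, let
\[
\cH[A,X]:=\{E\setminus X:E\in\cH,\ E\cap A=\emptyset\}.
\]
A transversal $T$ is minimal exactly when each $x\in T$ lies in an edge $E$ with $E\cap T=\{x\}$. Hence, for every minimal transversal $T$ of~$\cH$ and every set~$X$,
\begin{equation}\label{eq:restrict}
T\setminus X\text{ is a minimal transversal of }\cH[T\cap X,X].
\end{equation}

Part~(a) of the next lemma is a form of Kraft's inequality. Its proof is the classical branching argument for counting transversals; see~\cite{EL,Gya}.

\begin{lemma}\label{le:kraft}
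Let $q\geq2$ and $t,b\geq0$ be integers, and put $\theta=1+1/q$.
\begin{enumerate}
\item[(a)] If all edges of $\cH$ have size at most~$q$, and $\cH$ has $t$ pairwise disjoint edges of size at most $q-1$, then $Z_q(\cH)\leq(1-1/q)^t$.
\item[(b)] Let $R$ be a set with $|E\setminus R|\leq q$ for all $E\in\cH$. Let $\cE\subset\cH$ be such that $|E|\leq q$ and $|E\setminus R|\leq q-1$ for all $E\in\cE$. If $\cE$ has no transversal of size less than~$b$, then $Z_q(\cH)\leq\theta^{|R|-b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:restrict}, every edge $E$ satisfies
\begin{equation}\label{eq:branch}
Z_q(\cH)\leq\frac1q\sum_{v\in E}Z_q\bigl(\cH[\{v\},\{v\}]\bigr).
\end{equation}
Part~(a) follows by induction on the number of edges, taking $E$ to be one of the $t$ disjoint edges if $t>0$.

We prove~(b) by induction on~$b$. If $b=0$, then \eqref{eq:restrict} and~(a) give
\[
Z_q(\cH)\leq\sum_{A\subset R}q^{-|A|}Z_q(\cH[A,R])\leq\theta^{|R|}.
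\]
Let $b\geq1$ and choose $E\in\cE$. Whenever $v\in X$, the hypergraphs $\cH[\{v\},X]$ and $\cE[\{v\},X]$ satisfy the hypotheses with $R\setminus X$ and $b-1$ in place of $R$ and~$b$.

If $E\cap R=\emptyset$, then $|E|\leq q-1$, and \eqref{eq:branch} gives $Z_q(\cH)\leq(1-1/q)\theta^{|R|-b+1}\leq\theta^{|R|-b}$. Otherwise fix $x\in E\cap R$. Every transversal $T$ satisfies $T\cap\{x,v\}=\{v\}$ for some $v\in E$, where we allow $v=x$. Therefore
\[
Z_q(\cH)\leq\frac1q\sum_{v\in E}Z_q\bigl(\cH[\{v\},\{x,v\}]\bigr)\leq\theta^{(|R|-1)-(b-1)}.\qedhere
\]
\end{proof}

We pass from weights to sizes by the AM--GM inequality: for any sets $T_1,\dots,T_k$,
\begin{equation}\label{eq:amgm}
\sum_{i=1}^kq^{-|T_i|}\leq Z\quad\text{implies}\quad\sum_{i=1}^k|T_i|\geq k\log_q(k/Z).
\end{equation}

\subsection{The exceptional set}\label{se:setup}

We need the following result of Popielarz, Sahasrabudhe and Snyder \cite[Theorem~1.2]{PSS}.

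\begin{theorem}\label{thm:PSS}
For every $r\geq2$ there is a constant $C_r$ such that every $(r+1)$-saturated graph $G$ on $n\geq900r^6$ vertices can be made complete $r$-partite by deleting at most $C_rD(G)n^{-1/r}$ vertices.
\end{theorem}

\begin{corollary}\label{cor:partition}
Let $n$ be large and let $G$ be an $(r+1)$-saturated graph of order $n$ with $D(G)\leq2n\log_2n$. There is a set $S$ with $|S|\leq n^{1-1/(3r)}$ such that $G-S$ is complete $r$-partite, with classes $B_1,\dots,B_r$ of equal size~$N$.
\end{corollary}

\begin{proof}
Delete $k=O(n^{1-1/r}\log n)$ vertices to obtain a complete $r$-partite graph, with class sizes $n_1,\dots,n_r$. It has at least $e(G)-kn$ edges, so $\sum_i(n_i-(n-k)/r)^2=O(n^{2-1/r}\log n)$. Now trim every class to the size of the smallest one.
\end{proof}

The following notation will accompany every application of Corollary~\ref{cor:partition}. Put $B=B_1\cup\dots\cup B_r$. A clique $K\subset S$ \emph{blocks} $i\in[r]$ if no vertex of $B_i$ is adjacent to all of~$K$. As $G$ is $K_{r+1}$-free,
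\begin{equation}\label{eq:blocks}
\text{every clique $K\subset S$ blocks at least $|K|$ indices.}
\end{equation}
Give each vertex of $S$ a \emph{colour} chosen from the indices that it blocks, and let $S_i$ be the set of vertices of colour~$i$. This colouring need not be proper. For $i\neq k$, let $\cA_{ik}$ be the set of edges of $G[S_k]$ that block~$i$. By~\eqref{eq:blocks}, every monochromatic edge lies in some~$\cA_{ik}$.

Let $\cH_i$ be the hypergraph of all cliques in $S\setminus S_i$ that block~$i$, except that we omit an $r$-clique if a proper subset of it blocks~$i$. Finally, for $v\in B_i$ let
\[
T(v):=S\setminus(S_i\cup\Gamma(v)).
\]
Two vertices of $B_i$ are twins if and only if they have the same set~$T(v)$.

\begin{lemma}\label{le:setup}
With this notation the following hold.
\begin{enumerate}
\item[(a)] $D(G)=D(G[S])+\sum_{v\in B}|T(v)|$.
\item[(b)] For every $v\in B_i$, the set $T(v)$ is a minimal transversal of~$\cH_i$.
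\item[(c)] If $r\geq3$, then $\cA_{ik}\subset\cH_i$. Moreover, each edge of size $r$ in $\cH_j$ contains a monochromatic pair, and every such pair lies in some $\cA_{ik}$ with $i,k\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t_{n,r}-t_{|S|,r}=\binom r2N^2+(r-1)N|S|$. The number of edges of $G$ meeting $B$ is smaller than this by exactly $\sum_v|T(v)|$, which gives~(a).

By definition $T(v)$ is a transversal of~$\cH_i$. Let $u\in T(v)$. By saturation there is an $r$-clique $Q\ni u$ with $Q\setminus\{u\}\subset\Gamma(v)$; we call it a \emph{witness} for $(v,u)$. It avoids $B_i\cup S_i$, and the vertices of $Q\setminus S$ are adjacent to all of~$B_i$. Hence $Q\cap S$ blocks~$i$, and so contains an edge of~$\cH_i$. This edge meets $T(v)$ only in~$u$, proving~(b).

The inclusion in~(c) is clear. An edge of size $r$ in $\cH_j$ uses at most $r-1$ colours, and none of its pairs blocks~$j$. The rest of~(c) now follows from~\eqref{eq:blocks}.
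\end{proof}

\section{The cost of twin classes}\label{se:lower}

Here we prove the lower bounds in Theorems \ref{thm:four}--\ref{thm:two}. For $r\geq3$ we use different arguments according to whether the number of twin classes is small or large compared with~$n$.

\subsection{Few twin classes}

Let $C=\{w_1,\dots,w_r\}$ be a clique in an $(r+1)$-saturated graph~$G$. As in~\cite{TU}, consider
\[
\lambda(C):=\sum_{v\in V(G)}\bigl(r-1-\deg_C(v)\bigr).
\]
Let $V_i$ be the set of vertices adjacent to all of $C\setminus\{w_i\}$, and let $F$ be the set of vertices in no~$V_i$. The sets $V_i$ are disjoint and independent, and $|F|\leq\lambda(C)$. For $v\in V_i$, let $U(v)$ be the set of non-neighbours of $v$ in $\bigcup_{j\neq i}V_j$.

\begin{lemma}\label{le:rank}
Let $q=\min\{\lambda(C),r-1\}$, let $i\in[r]$ and $A\subset F$, and put $W=\{v\in V_i:\Gamma(v)\cap F=A\}$. The sets $U(v)$, $v\in W$, are minimal transversals of one hypergraph whose edges have size at most~$q$. In particular, if $q\leq1$, then all vertices of $W$ are twins.
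\end{lemma}

\begin{proof}
Take the hypergraph of all sets of at most $q$ vertices that meet $U(v)$ for every $v\in W$. Let $v\in W$ and $u\in U(v)$, and choose an $r$-clique $Q\ni u$ with $Q\setminus\{u\}\subset\Gamma(v)$. As $Q$ avoids $V_i$, the set $Q_F:=Q\cap F$ is a non-empty subset of~$A$. Let $J$ be the set of all $j$ such that $w_j$ has a non-neighbour in~$Q_F$, and put $Y=Q\cap\bigcup_{j\in J}V_j$. Then
\[
Q':=Q_F\cup Y\cup\{w_j:j\notin J\}
\]
is a clique. Since $Q$ has at most one vertex in each $V_j$ and none in~$V_i$, we have $|Q'|\geq r$, with strict inequality if $i\notin J$. Therefore $i\in J$ and $|Q'|=r$. It follows that $|Y|=|J|-|Q_F|$. This is at most~$q$, because $|J|\leq\lambda(C)+|Q_F|$ and $Q_F\neq\emptyset$.

Every vertex of $W$ is adjacent to all of $Q'\setminus Y$, and hence has a non-neighbour in~$Y$. So $Y$ is an edge of our hypergraph, and $Y\cap U(v)=\{u\}$. This proves minimality. The last statement holds because a hypergraph with edges of size at most~$1$ has at most one minimal transversal.
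\end{proof}

To obtain an error term independent of~$n$, we shrink $G$ until its order is proportional to the number of twin classes. The idea of using Zykov symmetrization~\cite{Zy} and then shrinking a blown-up clique is taken from the proof of Simonovits' theorem in~\cite{TU}.

\begin{proposition}\label{prop:few}
For every $r\geq3$ there is a constant $\kappa$ with the following property. If an $(r+1)$-saturated graph $G$ of order $n$ has exactly $M$ twin classes, where $M$ is large and $n\geq\kappa M$, then
\[
D(G)\geq\min_{q\in\{2,\dots,r-1\}}\Bigl(\frac{qn}r+M\log_qM\Bigr)-O(M).
\]
\end{proposition}

\begin{proof}
The implied constants below do not depend on~$\kappa$. We may assume that $D(G)\leq2n\log_2n$. Every vertex of $G$ lies in an $r$-clique, so changing the sizes of the twin classes, while keeping them non-empty, produces another $(r+1)$-saturated graph with $M$ twin classes. Among all such graphs of order~$n$, we may assume that $G$ has the most edges and, subject to this, the fewest classes of size greater than one. Call these classes \emph{big}.

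Any two big classes are adjacent. Otherwise we could move all but one vertex of the class of smaller degree into the other class without losing edges. Hence there are at most $r$ big classes. If there were fewer, then $e(G)\leq t_{n,r-1}+Mn$, which is impossible when $\kappa$ is large. So let $P_1,\dots,P_r$ be the big classes. Moving a vertex from $P_i$ to $P_j$ gains at least $|P_i|-|P_j|-M-1$ edges. Therefore their sizes differ by at most $M+1$, and each is at least $n/r-2M$.

Delete $t:=\min_i|P_i|-M\geq n/r-3M$ vertices from each~$P_i$. The resulting graph $G'$ is $(r+1)$-saturated, has $M$ twin classes, and has order $n'\leq3rM$. Let $C$ consist of one remaining vertex from each~$P_i$. The number $\lambda:=\lambda(C)$ is the same in $G$ and $G'$ and does not depend on the choice of~$C$. Since $t_{n,r}-t_{n-r,r}=\binom r2+(r-1)(n-r)$, deleting one vertex from each $P_i$ lowers the deficit by~$\lambda$. Thus
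\begin{equation}\label{eq:shrink}
D(G)=D(G')+t\lambda\geq D(G')+\lambda(n/r-3M).
\end{equation}
If $\lambda\leq1$, then Lemma~\ref{le:rank} gives $M\leq2r+1$. So $\lambda\geq2$, and we are done if $D(G')\geq M\log_2M$.

Otherwise apply Corollary~\ref{cor:partition} to~$G'$. As $|S|<M$, we may choose $C$ outside~$S$, and number its vertices so that $B_i\subset V_i$. Take a set $W\subset B$ of at least $M-|S|$ vertices, no two of which are twins. With $q=\min\{\lambda,r-1\}$, Lemmas \ref{le:rank} and~\ref{le:kraft}(a) give $\sum_{v\in W}q^{-|U(v)|}\leq r2^\lambda$. We have $U(v)\subset S$ for $v\in W$, so no non-edge is counted twice in $\sum_{v\in W}|U(v)|$. At most $\lambda n'$ edges of $G'$ meet~$F$. Hence, by~\eqref{eq:amgm},
\[
D(G')\geq\sum_{v\in W}|U(v)|-\lambda n'\geq M\log_qM-O(\lambda M).
\]
Together with~\eqref{eq:shrink} this gives $D(G)\geq M\log_qM+\lambda(n/r-O(M))$. For large $\kappa$ the coefficient of $\lambda$ is positive, so we may replace $\lambda$ by~$q$.
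\end{proof}

\subsection{Linearly many twin classes}

We return to the notation of Section~\ref{se:setup}. Since $\cH_i$ may have edges of size~$r$, Lemma~\ref{le:kraft}(a) does not bound $Z_{r-1}(\cH_i)$. However, such edges force pairs to appear in the other hypergraphs. The key point is that for $r\geq4$ the resulting loss outweighs the gain. In the next statement the set $X$ may be taken to be empty until Section~\ref{se:linear}.

\begin{proposition}\label{prop:product}
Let $r\geq4$ and $q=r-1$. There is a constant $\eta=\eta(r)\in(0,1)$ such that, for all $X\subset S$ and $Y_1,\dots,Y_r\subset X$,
\[
\prod_{i=1}^rZ_q\bigl(\cH_i[Y_i,X]\bigr)\leq\eta^a,\qquad\text{where }a=\sum_{i\neq k}\tau(\cA^X_{ik})
\]
and $\cA_{ik}^X$ is the set of pairs in $\cA_{ik}$ that avoid~$X$.
\end{proposition}

\begin{proof}
Write $\cG_i=\cH_i[Y_i,X]$ and $\theta=1+1/q$. Every transversal of $\cG_i$ contains, for each $k\neq i$, a minimal transversal $A_{ik}\subset S_k$ of~$\cA^X_{ik}$. Given a system $(A_{ik})_{i\neq k}$ of such sets, put
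\[
A_i=\bigcup_{k\neq i}A_{ik},\qquad\cG_i'=\cG_i[A_i,A_i],\qquad f=\sum_i|A_i|=\sum_{i\neq k}|A_{ik}|\geq a.
\]
Let $\sigma=4/3$ if $r=4$, and $\sigma=r-2$ if $r\geq5$. We shall show that
\begin{equation}\label{eq:gain}
\prod_{i=1}^rZ_q(\cG_i')\leq\theta^{\sigma f}.
\end{equation}
This suffices. Indeed, $\eta:=2\theta^\sigma/q$ is less than~$1$: we have $\eta^3=2048/2187$ for $r=4$, $\eta=125/128$ for $r=5$, $\eta=2592/3125$ for $r=6$, and $\eta<2e/6$ for $r\geq7$. Summing over all systems and using \eqref{eq:restrict} and Lemma~\ref{le:kraft}(a), we get
\[
\prod_iZ_q(\cG_i)\leq\sum_{(A_{ik})}q^{-f}\theta^{\sigma f}\leq\eta^a\sum_{(A_{ik})}2^{-f}=\eta^a\prod_{i\neq k}Z_2(\cA^X_{ik})\leq\eta^a.
\]

To prove~\eqref{eq:gain}, note that an edge of size $r$ in $\cG_j'$ is an edge of $\cH_j$ avoiding~$X$. By Lemma~\ref{le:setup}(c) it meets $\bigcup_{i,k\neq j}A_{ik}$. The sizes of these $r$ unions sum to at most $(r-2)f$. So for $r\geq5$ we are done by Lemma~\ref{le:kraft}(b) with $b=0$.

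Now let $r=4$, and read indices modulo~$4$. Put $F_{ik}=A_{ik}\cup A_{ki}$ and $f_{ik}=|A_{ik}|+|A_{ki}|$. The six pairs of indices split into three perfect matchings, so after relabelling we may assume that $f_{13}+f_{24}\leq f/3$. Let $\cE_j$ be the set of edges of size~$3$ in $\cG_j'$ that meet $F_{j+2,j+3}$. Let $W_j$ be a minimum transversal of~$\cE_j$, and put
\[
R_j:=F_{j+2,j+3}\cup F_{j+1,j+3}\cup W_{j+3}.
\]

We claim that $R_j$ meets every edge $K$ of size~$4$ in~$\cG_j'$. By symmetry let $j=4$, so that $R_4=F_{23}\cup F_{13}\cup W_3$, and suppose that $K$ avoids $F_{23}\cup F_{13}$. By Lemma~\ref{le:setup}(c), every monochromatic pair in $K$ then has colour $1$ or~$2$ and meets~$F_{12}$. Hence $K$ has at most one vertex of colour~$3$, and so contains a triple $K'\subset S_1\cup S_2$. This triple contains a monochromatic pair, so it meets~$F_{12}$. It does not block~$4$, being a proper subset of~$K$, so by~\eqref{eq:blocks} it blocks~$3$. Finally, it avoids both $X$ and $A_3\subset F_{13}\cup F_{23}\cup S_4$. Thus $K'\in\cE_3$, and $K$ meets~$W_3$, as claimed.

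Since $R_j$ also meets every edge of~$\cE_j$, Lemma~\ref{le:kraft}(b) gives $Z_3(\cG_j')\leq\theta^{|R_j|-|W_j|}$. When we add the exponents, the terms $|W_j|$ cancel:
\[
\sum_{j=1}^4\bigl(|R_j|-|W_j|\bigr)\leq f_{12}+f_{23}+f_{34}+f_{41}+2(f_{13}+f_{24})\leq\frac{4f}3.
\]
This proves~\eqref{eq:gain}.
\end{proof}

For $r=3$ the gain can exceed the loss, and we must keep track of which classes pay for it. Call $y\in[0,1]^3$ \emph{feasible} if $y_i+\ell y_j\leq2$ for all $i\neq j$.

\begin{proposition}\label{prop:three}
Let $r=3$, and suppose that $B_i$ meets exactly $\alpha_iN$ twin classes. For every feasible $y$ with $y_i\leq\alpha_i$ for all~$i$,
\begin{equation}\label{eq:dual}
D(G)\geq N\sum_{i=1}^3y_i\log_2(\alpha_iN).
\end{equation}
Consequently $D(G)\geq\varphi(\alpha_1+\alpha_2+\alpha_3)N\log_2N-n$.
\end{proposition}

\begin{proof}
For $\{i,j,k\}=[3]$ let $g_{ij}=\tau(\cA_{ik})$. Put $a_i=\sum_{j\neq i}g_{ij}$, $b_j=\sum_{i\neq j}g_{ij}$ and $\tau_i=\tau(\cH_i)$. We apply Lemma~\ref{le:kraft}(b) in two ways. By Lemma~\ref{le:setup}(c), the triples of $\cH_j$ have a transversal of size at most~$b_j$, so $Z_2(\cH_j)\leq(3/2)^{b_j}$. On the other hand, $\cE=\bigcup_{k\neq j}\cA_{jk}$ satisfies $\tau(\cE)=a_j\leq\tau_j$. Taking $R$ to be a minimum transversal of $\cH_j$, we get $Z_2(\cH_j)\leq(3/2)^{\tau_j-a_j}$. Thus
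\[
\log_2Z_2(\cH_j)\leq(\ell-1)h_j,\qquad\text{where }h_j:=\min\{b_j,\tau_j-a_j\}.
\]

Let $k_i$ be the mean size of the $\alpha_iN$ distinct sets $T(v)$ with $v\in B_i$. Then $k_i\geq\tau_i\geq a_i+h_i$, and $k_i\geq\log_2(\alpha_iN)-(\ell-1)h_i$ by~\eqref{eq:amgm}. Therefore
\begin{align*}
\frac1N\sum_{v\in B_i}|T(v)|&\geq\alpha_ik_i+(1-\alpha_i)\tau_i\geq y_ik_i+(1-y_i)\tau_i\\
&\geq y_i\log_2(\alpha_iN)+(1-y_i)a_i+(1-\ell y_i)h_i.
\end{align*}
As $0\leq h_j\leq b_j$, we can write $h_j=\sum_{i\neq j}g'_{ij}$ with $0\leq g'_{ij}\leq g_{ij}$. Then
\[
\sum_i(1-y_i)a_i+\sum_j(1-\ell y_j)h_j\geq\sum_{i\neq j}g'_{ij}(2-y_i-\ell y_j)\geq0,
\]
and \eqref{eq:dual} follows from Lemma~\ref{le:setup}(a).

For $\alpha\in[0,1]^3$, let $\Phi(\alpha)$ be the maximum of $y_1+y_2+y_3$ over feasible $y\leq\alpha$. Since $y_i\log_2\alpha_i\geq-1$ in~\eqref{eq:dual}, it remains to show that $\Phi(\alpha)\geq\varphi(\alpha_1+\alpha_2+\alpha_3)$. The function $\Phi$ is symmetric and concave. On a slice of the cube with fixed coordinate sum it is therefore minimised at a vertex of the slice. So we may assume that $\alpha$ is $(t,0,0)$, $(1,t,0)$ or $(1,1,t)$. With $t'=\min\{t,\rho\}$, the respective vectors
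\[
(t,0,0),\qquad\bigl(\min\{1,(2-t')/\ell\},t',0\bigr),\qquad(\rho,\rho,t')
\]
are feasible, and their coordinate sums are $\varphi(t)$, $\varphi(1+t)$ and $\varphi(2+t)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:four} and~\ref{thm:three}]
Write $\Psi(m)$ for the main term in the relevant theorem, and let $G$ have exactly $M\geq m$ twin classes. We first show that
\begin{equation}\label{eq:exactM}
D(G)\geq\Psi(M)-C_1M
\end{equation}
for a constant~$C_1$. We may take $\kappa\geq3$, and then Proposition~\ref{prop:few} covers the case $n\geq\kappa M$. So let $n<\kappa M$. We may assume that $D(G)\leq2n\log_2n$ and apply Corollary~\ref{cor:partition}. If $B_i$ meets $m_i$ twin classes, then $\sum_im_i\geq M-|S|$. For $r=3$, \eqref{eq:exactM} follows from Proposition~\ref{prop:three}, since $\varphi$ is non-decreasing and Lipschitz.

Let $r\geq4$ and $q=r-1$. For $v\in B_i$, let $w(v)$ be the number of vertices of $B_i$ in the twin class of~$v$. Then $\sum_{v\in B_i}q^{-|T(v)|}/w(v)\leq Z_q(\cH_i)$. Also $\sum_{v\in B_i}\log_qw(v)\leq(N-m_i)\log_qN+N$, because $w\log_qw\leq(w-1)\log_qN+w$ for $1\leq w\leq N$. By the AM--GM inequality,
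\[
\sum_{v\in B_i}|T(v)|\geq N\log_q\frac N{Z_q(\cH_i)}-\sum_{v\in B_i}\log_qw(v)\geq m_i\log_qN-N\log_qZ_q(\cH_i)-N.
\]
Summing over $i$ and using Proposition~\ref{prop:product} with $X=\emptyset$, we obtain $D(G)\geq(M-|S|)\log_qN-n$. This gives~\eqref{eq:exactM}.

To pass from $M$ to~$m$, put $M'=\min\{M,\max\{m,n/3\}\}$. Then $M'\leq M\leq3M'$, and $\Psi$ is non-decreasing, so $D(G)\geq\Psi(M')-3C_1M'$. Either $M'=m$ or $m<M'\leq n/3$. Since $\Psi(x)-3C_1x$ increases for $m_0\leq x\leq n/3$, in both cases $D(G)\geq\Psi(m)-3C_1m$.
\end{proof}

\subsection{Triangle-free graphs}

For $r=2$ we must also take into account the imbalance between the two sides.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}]
Let $G$ have at least $m$ twin classes. We may assume that $D(G)\leq2n\log_2n$ and apply Corollary~\ref{cor:partition}. Choose $w_i\in B_i$ with $|T(w_i)|$ minimal, and define $V_1$, $V_2$ and $F$ from $C=\{w_1,w_2\}$. Then $B_i\subset V_i$, and $F$ is the disjoint union of $T(w_1)$ and~$T(w_2)$. Put $k=|F|$ and $u=\frac12\bigl||V_1|-|V_2|\bigr|$. As $|B_1|=|B_2|$, we have $e(G[S])\leq|S|^2/4-u^2+k|S|$. Lemma~\ref{le:setup}(a) gives $D(G)\geq D(G[S])+kN$. Hence $k=O(\log n)$ and
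\begin{equation}\label{eq:imbalance}
D(G)\geq kn/2+u^2-o(n).
\end{equation}
In particular $u=O(\sqrt{n\log n})$.

By Lemma~\ref{le:rank}, the twin class of a vertex of $V_i$ is determined by its neighbours in~$F$. So $m\leq k+2^{k+1}$ and $k\geq\log_2m-2$, which suffices if $s\leq\sqrt n$.

Let $s>\sqrt n$. We may assume that $V_1$ meets at least $n/5$ twin classes. Let $F_1$ be the set of vertices of $F$ with at least $n/(10k)$ neighbours in~$V_1$. At most $n/10$ vertices of $V_1$ have a neighbour in $F\setminus F_1$, so $2^{|F_1|}\geq n/10$. There are at most $D(G)+kn=O(n\log n)$ non-edges between $V_1$ and~$V_2$. As $G$ is triangle-free, each vertex of $F_1$ therefore has $O(\log^2n)$ neighbours in~$V_2$. Thus $V_2$ meets at most $y+O(\log^3n)$ twin classes, where $y=2^{k-|F_1|}$.

Since $|V_1|\leq n/2+u$, we have $s\leq u'+y$ for some $u'$ with $0\leq u'-u=O(\log^3n)$. By~\eqref{eq:imbalance},
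\[
D(G)\geq\frac n2\log_2m+\Bigl(u'^2+\frac n2\log_2y\Bigr)-O(n).
\]
If $y\geq s/2$, the bracket is at least $\frac n2\log_2s-O(n)$. If $y<s/2$ and $y\leq n/s$, it is at least $(s-y)^2\geq s^2-2n$. In the remaining case $n/s<y<s/2$, it is at least
\[
\frac n2\log_2s+\frac{s^2}4-\frac n2\log_2\frac{s^2}n\geq\frac n2\log_2s-O(n),
\]
because $x/4-\frac12\log_2x$ is bounded below. This completes the proof.
\end{proof}

\section{Graphs with many solitary vertices}\label{se:constructions}

Each of our constructions starts from a complete $r$-partite graph with non-empty classes $B_1,\dots,B_r$, whose union we call~$B$. The vertices of $B_i$ have colour~$i$. We attach disjoint \emph{gadgets}, with no edges between different gadgets, and write $S$ for the set of gadget vertices. A \emph{test} for $W\subset B_i$ is a set $E\subset S$ such that each $v\in W$ is joined to all vertices of $E$ except one, its \emph{answer}. We also call $E$ a test \emph{on}~$B_i$. There are three kinds of gadget, and they have no edges other than those described.

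\begin{example}\label{ex:edge}
Let $r=2$. An \emph{edge gadget} on $B_i$ is an edge whose ends have colour $3-i$ and form a test for all of~$B_i$.
\end{example}

\begin{example}\label{ex:triangle}
Let $r=3$ and $\{i,j,k\}=[3]$. A \emph{triangle of type $(i,j)$} is a triangle $xyz$ in which $x$ and $y$ have colour $k$ and $z$ has colour~$i$. The pair $\{x,y\}$ is a test for all of~$B_i$, the triple $\{x,y,z\}$ is a test for all of~$B_j$, and $z$ is joined to all of~$B_k$.
\end{example}

\begin{example}\label{ex:fan}
Let $2\leq q\leq r-1$ and $W\subset B_i$, and fix $J\subset[r]\setminus\{i\}$ with $|J|=q$. A \emph{fan} of \emph{width} $q$ and \emph{length} $k\geq1$ on $W$ consists of $k$ disjoint $q$-cliques and an uncoloured \emph{apex} joined to all of them. Each clique has one vertex of each colour in $J$ and is a test for~$W$. A fan vertex of colour $j$ is also joined to all of $B\setminus(B_j\cup W)$. The apex is joined to $W$ and to every $B_l$ with $l\notin J\cup\{i\}$.
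\end{example}

Edge gadgets and fans of width~$2$ are variants of constructions in~\cite{TU}. Edge gadgets, together with the richness condition below, also appear in~\cite{Cal}.

We always use either at most one fan, or one fan of width $r-1$ on each class. Call the resulting graph~$G_0$. The \emph{word} of $v\in B_i$ is the list of its answers to the tests on~$B_i$, with blanks for any tests that it does not take. We call $G_0$ \emph{rich} if, for any one or two tests on the same class, every combination of answers is given by some vertex.

\begin{lemma}\label{le:gadgets}
The graph $G_0$ is $K_{r+1}$-free. Suppose that it is rich, and let $G$ be an $(r+1)$-saturated graph obtained from it by adding edges. Then every vertex of $S$ is solitary in~$G$, and so is every vertex of $B_i$ whose word is unique in~$B_i$.
\end{lemma}

\begin{proof}
A clique of $G_0$ meets at most one gadget. In each of the three examples, a clique of $p$ gadget vertices has common neighbours in at most $r-p$ classes. Hence $G_0$ is $K_{r+1}$-free.

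Call a non-edge of $G_0$ \emph{forced} if adding it creates a~$K_{r+1}$. If $uw$ is forced and $u'w$ is an edge, then $u$ and $u'$ are not twins in~$G$. By richness, the following non-edges are forced.
\begin{enumerate}
\item[(i)] Those between a vertex of colour $i$ and~$B_i$. Indeed, such a vertex has neighbours in all other classes.
\item[(ii)] Those between a vertex and its answers. For a test of size $r$ this is immediate. For the test $\{x,y\}$ in Example~\ref{ex:triangle}, complete the clique with a vertex of $B_j$ that answers~$z$. For a fan, use the apex and one vertex of each $B_l$ with $l\notin J\cup\{i\}$.
\item[(iii)] Those between the apex of a fan and $B_j$, for $j\in J$. Take a test $Y$ of the fan and its vertex $y$ of colour~$j$. Complete the clique with $Y\setminus\{y\}$, a vertex answering~$y$, and one vertex of each $B_l$ with $l\notin J\cup\{i\}$.
\end{enumerate}

By~(i), vertices of different colours are not twins. By~(iii), each apex is solitary, since every other vertex has a neighbour in $\bigcup_{j\in J}B_j$. Next let $u\in S$ and $u'\neq u$ have the same colour, and let $u$ lie in a test on~$B_i$. The vertex $u'$ lies in at most one test on~$B_i$, and its only non-neighbours in $B_i$ are the vertices that answer~$u'$. By richness some vertex of $B_i$ answers $u$ and not~$u'$, so $u$ and $u'$ are not twins by~(ii). Finally, if two vertices of $B_i$ have different words, then one of them is adjacent to an answer of the other, and (ii) applies again.
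\end{proof}

Define the \emph{capacity} of $B_i$ to be the product of the sizes of the tests on it. Suppose that there are $k$ such tests, that $r^2k^2\leq m_i\leq|B_i|$, and that $m_i$ is less than the capacity. Choose $W_i\subset B_i$ of size~$m_i$, and place the fan on $B_i$, if there is one, on~$W_i$. Give the vertices of $W_i$ distinct words, including at most $r^2k^2$ words that ensure richness. Give all other vertices of $B_i$ one further word, restricted to the tests that they take. Doing this for every class that carries tests, we obtain a graph $G$ with at least $|S|+\sum_im_i$ solitary vertices. It will therefore suffice to specify the gadgets and the numbers~$m_i$.

Since $t_{p,r}-t_{p-1,r}\leq(1-1/r)p$, we have
\begin{equation}\label{eq:cost}
D(G)\leq D(G_0[B])+\sum_{x\in S}\bigl((1-1/r)n-\deg_B(x)\bigr),
\end{equation}
with degrees taken in~$G_0$. Unless stated otherwise, the classes $B_i$ are as equal as possible. Then $D(G)$ is at most $O(|S|^2)$ plus the sum of the following \emph{costs}:
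\[
\frac n2\text{ per edge gadget},\qquad\frac{2n}3\text{ per triangle},\qquad\frac{qn}r+(k-1)|W|\text{ per fan}.
\]

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:four}--\ref{thm:two}]
In each case we produce at least $m$ solitary vertices.

\textbf{Case 1: $r\geq3$ and $m\leq n/(2r)$.} Use a single fan of width $q$ and length $\lceil\log_q(m+1)\rceil$, with $m_1=m$. The deficit is at most $qn/r+m\log_qm+O(m)$, and we choose the best~$q$.

\textbf{Case 2: $r\geq4$ and $m>n/(2r)$.} On each class place a fan of width $r-1$ and length $\lceil\log_{r-1}n\rceil$, with $m_i=\min\{|B_i|,\lceil m/r\rceil\}$. Then $m/r-m_i\leq n/r-|B_i|$, so $|S|+\sum_im_i\geq m$. The deficit is at most $m\log_{r-1}m+O(m)$.

\textbf{Case 3: $r=3$ and $m>n/6$.} Put $\mu=3m/n$, and choose $\alpha$ and $g_{ij}$ from the table below. Unlisted values of $g_{ij}$ are zero, and $e_i=1-\sum_jg_{ij}-\ell\sum_jg_{ji}$.
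\[
\begin{array}{c|c|c|c}
\text{range of }\mu&\alpha&g&e\\\hline
{[0,3-\ell]}&(\mu/3,\mu/3,\mu/3)&\text{all zero}&(1,1,1)\\
{[3-\ell,1+\rho]}&(1,\mu-1,0)&g_{21}=1/\ell&(0,1-1/\ell,1)\\
{[1+\rho,2+\rho]}&(1,1,\max\{0,\mu-2\})&g_{12}=g_{21}=\rho/2&(0,0,1)\\
{[2+\rho,3]}&(1,1,1)&g_{12}=g_{23}=g_{31}=\rho/2&(0,0,0)
\end{array}
\]
In each row, $\sum_i\alpha_i\geq\mu$ and $2\sum_{i\neq j}g_{ij}+\sum_i\alpha_ie_i=\varphi(\mu)$. Use $\lceil g_{ij}\log_2n\rceil$ triangles of type $(i,j)$, and a fan of width $2$ and length $\lceil e_i\log_2n\rceil+1$ on each~$B_i$. Every class has capacity at least~$n$. Take $m_i=\min\{|B_i|,\lceil\alpha_in/3+\sqrt n\rceil\}$. Then $|S|+\sum_im_i\geq m$ as in Case~2, and the deficit is at most $\frac n3\varphi(\mu)\log_2n+O(n)$.

\textbf{Case 4: $r=2$.} Suppose first that $s^2\leq\frac n2\log_2(s+1)$. Take $|B_1|=\max\{m,\lceil n/2\rceil\}$, place $k=\lceil\log_2(m+1)\rceil$ edge gadgets on~$B_1$, and let $m_1=m$. By~\eqref{eq:cost}, the deficit is at most
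\[
(s+k+1)^2+\frac{kn}2=s^2+\frac n2\log_2m+O(n).
\]
Otherwise $s>\sqrt n/2$. Use balanced classes, with $\lceil\log_2n\rceil$ edge gadgets on $B_1$ and $\lceil\log_2(s+2)\rceil$ on~$B_2$. Let $m_1=|B_1|$ and $m_2=\min\{|B_2|,\lceil s\rceil\}$. Then $|S|+m_1+m_2\geq m$, and the deficit is at most $\frac n2\log_2m+\frac n2\log_2(s+1)+O(n)$.
\end{proof}

Corollary~\ref{cor:profile} follows by inverting these estimates, except at the jumps, where we need to round with more care.

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
For fixed $\alpha\in(0,1]$, the least deficit of a saturated graph with at least $\alpha n$ solitary vertices is $(\psi_r(\alpha)+o(1))n\log_2n$. Here $\psi_2(\alpha)=\lceil2\alpha\rceil/2$, $\psi_3(\alpha)=\varphi(3\alpha)/3$, and $\psi_r(\alpha)=\alpha/\log_2(r-1)$ for $r\geq4$. The stated function satisfies
\[
1-p_r(c)=\sup\{\alpha:\psi_r(\alpha)\leq c\},
\]
where $\sup\emptyset=0$. This proves the lower bound for all~$c$. It also proves the upper bound unless $\psi_r$ equals $c$ on an interval.

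The remaining cases are $r=2$, $c=j/2$ with $j\in\{1,2\}$, and $r=3$, $c=j\rho/3$ with $j\in\{2,3\}$. In all of them $p_r(c)=1-j/r$. Fix a small $\varepsilon>0$ and put $x=(1-\varepsilon)n$. It suffices to give $j$ classes capacity greater than $x/r$ at a total cost of at most $cn\log_2x$, for we can then take $m_i=\lfloor x/r\rfloor$ in these classes.

For $r=2$, place $\lfloor\log_2x\rfloor$ edge gadgets on each of $j$ classes. For $r=3$ we can afford $\lfloor j\log_6x\rfloor=jk+h$ triangles, where $0\leq h<j$. Note that $x<6^{k+(h+1)/j}$.

If $j=2$, use $k+h$ triangles of type $(1,2)$ and $k$ of type $(2,1)$. Both $B_1$ and $B_2$ then have capacity at least $2^h6^k>x/3$. If $j=3$, start with $k$ triangles of each of the types $(1,2)$, $(2,3)$ and $(3,1)$. When $h=1$, replace one triangle of type $(1,2)$ by triangles of types $(3,2)$ and $(2,1)$. When $h=2$, add triangles of types $(1,2)$ and $(2,3)$. For $h=0,1,2$ the smallest capacity is $6^k$, $\frac32\cdot6^k$ and $2\cdot6^k$ respectively, and in each case it exceeds~$x/3$.
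\end{proof}

\section{The linear term for twin-free graphs}\label{se:linear}

For $r\geq4$, the term $(r-2)n$ in Theorem~\ref{thm:linear} is the cost of the $r$ apexes in our construction. We shall show that every nearly extremal graph contains vertices that behave like these apexes.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We begin with sharpness. For $r=2$ and $n=2\cdot2^k$, place $k$ edge gadgets on each class. For $r=3$ and $n=3\cdot6^k$, use $k$ triangles of each of the types $(1,2)$, $(2,3)$ and $(3,1)$. For $r\geq4$ and $n=r(r-1)^k$, place a fan of width $r-1$ and length $k$ on each class. All capacities equal $n/r>|B_i|$, so we may take $m_i=|B_i|$. The resulting graphs are twin-free and have deficit at most $n\log_{\beta_r}(n/r)+\gamma_rn+O(\log^2n)$.

Now suppose that the bound fails by $\Omega(n)$ for a sequence of twin-free graphs~$G$, and apply Corollary~\ref{cor:partition}. Note that $rN\log_2N=n\log_2(n/r)-o(n)$. If $r=2$, then Lemmas \ref{le:setup} and~\ref{le:kraft}(a) together with \eqref{eq:amgm} give $D(G)\geq2N\log_2N$. If $r=3$, then \eqref{eq:dual} with $y=(\rho,\rho,\rho)$ gives $D(G)\geq3\rho N\log_2N$. Both are contradictions, so let $r\geq4$ and $q=r-1$.

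For $U\subset B$, put
\[
z(U):=\sum_{v\in U}q^{-|T(v)|}\qquad\text{and}\qquad\Delta(U):=\sum_{v\in U}\bigl(|T(v)|-\log_qN\bigr).
\]
By assumption $\Delta(B)\leq O(N)$. We shall obtain a contradiction by showing that $\Delta(B)\geq r(r-2)N-o(N)$ along a subsequence. By~\eqref{eq:amgm},
\begin{equation}\label{eq:Delta}
\Delta(U)\geq|U|\log_q\frac{|U|}{Nz(U)}.
\end{equation}
As $G$ is twin-free, $z(B_i)\leq Z_q(\cH_i)$. Summing \eqref{eq:Delta} over the classes and applying Proposition~\ref{prop:product} with $X=\emptyset$, we find that $\sum_{i\neq k}\tau(\cA_{ik})=O(1)$. Hence some set $F\subset S$ of bounded size meets every monochromatic edge. Lemmas \ref{le:setup}(c) and~\ref{le:kraft}(b) then give $z(B)=O(1)$. Applying \eqref{eq:Delta} to $U$ and to $B\setminus U$, we see that for every $U\subset B$,
\begin{equation}\label{eq:tails}
|\Delta(U)|=O(N),\qquad\text{and}\qquad\Delta(U)\geq-o(N)\text{ if }|U|=o(N).
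\end{equation}

For $x\in F$ and $j\in[r]$, let $\cL_j(x)$ be the family of $q$-sets $Y\subset S\setminus(F\cup S_j)$ such that $Y\cup\{x\}$ is a clique and none of the sets $(Y\setminus\{y\})\cup\{x\}$, $y\in Y$, blocks~$j$. Number the vertices of~$F$. Passing to a subsequence, we may assume that $|F|$ is constant and that the matching number of each $\cL_j(x)$ either is bounded or tends to infinity. Let $X_j$ be the set of $x\in F$ for which it tends to infinity. Note that $X_j\cap S_j=\emptyset$.

\begin{claim}\label{cl:apex}
For each $j$, all but $o(N)$ vertices of $B_j$ have a neighbour in~$X_j$, and only $o(N)$ vertices of $B\setminus B_j$ do.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:apex}]
Let $U$ be the set of vertices of $B_j$ with no neighbour in~$X_j$. Obtain $F'$ from $F$ by adding the vertices of a maximal matching in $\cL_j(x)$ for each $x\in F\setminus X_j$. Then $|F'|=O(1)$.

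Let $v\in U$ and $u\in T(v)\setminus F'$, and let $Q$ be a witness for $(v,u)$. Two vertices of $Q$ lie in the same set $B_k\cup S_k$. Being adjacent, both lie in~$S_k$, so $Q$ contains some $x\in F$. As $x$ is adjacent to~$v$, we have $x\notin X_j$. Recall that $Q\cap S$ blocks~$j$, and put $Y=(Q\cap S)\setminus F'$. If $|Y|=q$, then $Y\notin\cL_j(x)$ by the choice of~$F'$, so some set $(Y\setminus\{y\})\cup\{x\}$ blocks~$j$. Whether or not $|Y|=q$, it follows that $Q$ contains an edge $E\in\cH_j$ with $|E\setminus F'|\leq q-1$. This edge meets $T(v)$ only in~$u$.

Thus $T(v)\setminus F'$ is a minimal transversal of the hypergraph formed by the edges of size at most $q-1$ in $\cH_j[T(v)\cap F',F']$. By Lemma~\ref{le:kraft}(a), $\sum_{v\in U}(q-1)^{-|T(v)|}=O(1)$. If $|U|=\Omega(N)$ along a subsequence, then \eqref{eq:amgm} gives $\Delta(U)=\Omega(N\log N)$, contrary to~\eqref{eq:tails}. This proves the first statement.

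For the second, fix $x\in X_j$ and $i\neq j$, and now let $U=\Gamma(x)\cap B_i$. Each $Y\in\cL_j(x)$ has exactly one vertex of every colour other than~$j$. The $(r-1)$-clique $(Y\setminus S_i)\cup\{x\}$ does not block~$j$, so by~\eqref{eq:blocks} it blocks~$i$. Hence $T(v)$ meets $Y\setminus S_i$ for every $v\in U$. It follows that $T(v)\setminus F$ is a minimal transversal of
\[
\cH_i[T(v)\cap F,F]\cup\{Y\setminus S_i:Y\in\cL_j(x)\}.
\]
The edges of this hypergraph have size at most~$q$, and they include $t\to\infty$ pairwise disjoint sets of size $q-1$. By Lemma~\ref{le:kraft}(a), $z(U)=o(1)$. Now \eqref{eq:Delta} and~\eqref{eq:tails} imply that $|U|=o(N)$.
\end{proof}

By the claim, we can choose sets $B_j'\subset B_j$ of a common size $(1-o(1))N$ such that every vertex of $B_j'$ has a neighbour in $X_j$ and none in $X_i$ for $i\neq j$. Let $X_j'$ be the set of vertices of $X_j$ with a neighbour in~$B_j'$. These sets are disjoint and have sizes $s_j\geq1$. Let $X$ be their union.

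Consider the possible traces $Y_i=T(v_i)\cap X$, where $v_i\in B_i'$. For $i\neq j$ we must have $Y_i\cap X_j'=X_j'\setminus S_i$, and for fixed $j$ these sets have total size $(r-2)s_j$. The set $Y_j\cap X_j'$ is a proper subset of~$X_j'$. Grouping the tuples $(v_1,\dots,v_r)$ by their traces and using \eqref{eq:restrict} and Proposition~\ref{prop:product}, we obtain
\[
\prod_{i=1}^rz(B_i')\leq\sum_{(Y_i)}q^{-\sum_i|Y_i|}\leq\prod_{j=1}^rq^{-(r-2)s_j}\bigl((1+1/q)^{s_j}-q^{-s_j}\bigr)\leq q^{-r(r-2)}.
\]
In the last step, each factor equals $q^{-(r-2)}$ if $s_j=1$, and is smaller if $s_j\geq2$ because $(1+1/q)^2<q^{r-2}$. By~\eqref{eq:Delta}, $\sum_i\Delta(B_i')\geq r(r-2)N-o(N)$. By~\eqref{eq:tails}, the remaining vertices of $B$ contribute at least $-o(N)$ to~$\Delta(B)$. This is the desired contradiction.
\end{proof}

\begin{remark}
In general one cannot expect equality in Theorem~\ref{thm:linear} for all~$n$. Applying \eqref{eq:restrict} with $X$ a minimum transversal shows that a hypergraph with edges of size at most $2$ has at most $2^\tau$ minimal transversals (for graphs, see~\cite{HT}). So if $r=2$ and $G$ is twin-free, then $|T(v)|\geq\lceil\log_2N\rceil$ for every $v\in B$. Comparing this with the construction with $k$ edge gadgets on each class, we get
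\[
D_2(n,n)=kn+o(n)\qquad\text{whenever }(1+\varepsilon)2^k\leq n\leq2^{k+1},
\]
for any fixed $\varepsilon>0$. Thus the linear term oscillates with~$n$.
\end{remark}

For $r\geq3$, Theorem~\ref{thm:linear} gives the limit inferior of the bounded sequence $D_r(n,n)/n-\log_{\beta_r}n$. We have not determined its behaviour for general~$n$.

\begin{problem}
For $r\geq3$, determine $D_r(n,n)$ up to $o(n)$ for all~$n$.
\end{problem}

\end{document}
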